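# μ-constant deformations of negative weight: Gorenstein curves and complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Varchenko, a quasi-homogeneous isolated hypersurface singularity has no non-trivial μ-constant deformation of negative weight. We show that this fails for irreducible Gorenstein curves, already for unobstructed curves in ℂ⁴. A Gorenstein branch is the general fibre of such a deformation of a Gorenstein monomial curve if and only if it is not quasi-homogeneous. The least multiplicity of a monomial counterexample is 5, and in that multiplicity there can be arbitrarily many independent μ-constant directions of negative weight. The question for complete intersections is not settled here. We prove that a positive answer for complete intersection curves would imply Halperin's conjecture.

## 1. Introduction

The semi-universal deformation of a quasi-homogeneous isolated singularity inherits a grading. For hypersurfaces, Varchenko proved that the μ-constant stratum is the part of non-negative weight ([14]). Greuel and O'Shea deduced that these μ-constant deformations are equimultiple ([5, 9]). This raises the following problem.

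*Question.* For which other quasi-homogeneous isolated singularities is every μ-constant deformation of negative weight trivial? Is it so for isolated complete intersection singularities (ICIS)?

Deformations of a function on a fixed quasi-homogeneous ICIS are studied in [8] and [3]. For arbitrary reduced curves, Buchweitz and Greuel showed that constancy of μ does not control the multiplicity ([2]). A negative answer is also easy to find in that generality, for instance $(t^3+\varepsilon t^2,t^4,t^5)$. The special fibre of this family, however, is not Gorenstein.

We consider Gorenstein curves. Those in ℂ⁴ are the nearest to complete intersections: they are given by Pfaffians and their deformations are unobstructed ([1]). Our main result describes the general fibres which can occur in the irreducible case.

**Theorem A.** *Let $C$ be a singular Gorenstein branch. Then $C$ is the general fibre of a non-trivial μ-constant deformation of negative weight of a Gorenstein monomial curve if and only if $C$ is not quasi-homogeneous.*

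This is a counterpart to Teissier's degeneration of a branch to the monomial curve of its semigroup of values, which has positive weight ([13]). We use degrees instead of orders, as in Pinkham's work ([10]), with respect to a parameter determined by a dualizing form.

**Theorem B.**

1. *A Gorenstein monomial curve of multiplicity at most 4 has no non-trivial μ-constant deformation of negative weight.*
2. *The Gorenstein curve $(t^5,t^7,t^8,t^9)$ has one in which the multiplicity drops.*
3. *For every $j\ge1$, some Gorenstein monomial curve of multiplicity 5 in ℂ⁴ has an equimultiple μ-constant deformation of negative weight with $j$ parameters and injective Kodaira–Spencer map.*

These results fall short of the ICIS case of the Question. The next one shows what a positive answer there would have to include. Halperin's conjecture, in its algebraic form, says that a positively graded Artinian complete intersection over ℂ has no non-zero derivation of negative degree (see [7] and [4, §39]).

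**Theorem C.** *If every μ-constant deformation of negative weight of a quasi-homogeneous ICIS curve is trivial, then Halperin's conjecture holds.*

Section 2 fixes the notation. Theorems A, B and C are proved in Sections 3, 4 and 5 respectively.

## 2. Preliminaries

The Milnor number of a reduced curve germ with $r$ branches is $\mu=2\delta-r+1$, where $\delta$ is the colength of its local ring in the normalization ([2]).

**Definition 2.1.** Let $P$ be the positively graded coordinate ring of a reduced quasi-homogeneous curve. A *deformation of negative weight* is a finitely generated graded algebra $\mathcal A$, flat over $\mathbb C[\varepsilon]=\mathbb C[\varepsilon_1,\dots,\varepsilon_j]$, with $\deg\varepsilon_i>0$ and $\mathcal A/(\varepsilon)=P$. It is *μ-constant* if every fibre has a point with the Milnor number of the special fibre.

Such a deformation adds terms of lower weighted degree to the equations.

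Let $\Gamma=\langle n_1,\dots,n_N\rangle$ be a numerical semigroup with $g\geq1$ gaps. Its monomial curve has coordinate ring $\mathbb C[\Gamma]\subset\mathbb C[t]$ and Milnor number $2g$. A branch is quasi-homogeneous exactly when it is isomorphic to a monomial curve. Throughout we write
$$F=2g-1.$$

The semigroup is *symmetric* if $F\notin\Gamma$. In that case exactly one of $s$ and $F-s$ lies in $\Gamma$, for every integer $s$. Consequently:

$$\text{a semigroup which contains }\Gamma\text{ but not }F\text{ is equal to }\Gamma. \tag{1}$$

By Kunz's theorem ([6]), $\mathbb C[\Gamma]$ is Gorenstein if and only if $\Gamma$ is symmetric.

We need two classical facts about a branch $\mathcal O\subset\mathbb C\{s\}$ with $\delta=g$ (see [11] and [12, Ch. IV]). First, $s^{2g}\mathbb C\{s\}\subset\mathcal O$. Second, if $\mathcal O$ is Gorenstein, a generator $\omega$ of its dualizing module is a meromorphic 1-form with a pole of order exactly $2g$, and $\operatorname{Res}(p\omega)=0$ for all $p\in\mathcal O$.

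## 3. Dualizing forms and degenerations

For a subalgebra $A\subset\mathbb C[t]$, denote by $\deg A$ the semigroup of degrees of its non-zero elements. The codimension of $A$ is the number of gaps of $\deg A$.

**Definition 3.1.** A subalgebra $A\subset\mathbb C[t]$ of codimension $g\ge1$ is *adapted* if it contains $t^{2g}\mathbb C[t]$ and the coefficient of $t^F$ vanishes in all its elements.

If $A$ is adapted, then $\deg A$ is symmetric. Moreover, $\operatorname{Spec}A$ has a single singular point, the image of $t=0$, which is a branch with $\delta=g$.

**Proposition 3.2.** *Let $\Gamma=\langle n_1,\dots,n_N\rangle$ be symmetric. Let $p_1,\dots,p_N\in\mathbb C[\varepsilon][t]$ be monic in $t$, of degrees $n_1,\dots,n_N$. Suppose that no monomial in the $p_i$ contains a term in $t^F$. Then $\mathcal A=\mathbb C[\varepsilon][p_1,\dots,p_N]$ is a flat μ-constant deformation of $\mathbb C[p_1(0,t),\dots,p_N(0,t)]$, and all its fibres are adapted.*

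*Proof.* Fix a value of $\varepsilon$ and let $A\subset\mathbb C[t]$ be generated by the specialized $p_i$. The algebra $A'=A+t^{2g}\mathbb C[t]$ has no element of degree $F$, and
$$\Gamma\subset\deg A\subset\deg A'.$$
By (1) these three semigroups are equal. Hence $A=A'$, and $A$ is adapted.

Since the $p_i$ are monic, the $\mathbb C[\varepsilon]$-module $Q=\mathbb C[\varepsilon][t]/\mathcal A$ is generated by the $g$ powers $t^s$ with $s\notin\Gamma$. Every fibre of $Q$ has dimension $g$, so these powers form a basis. Thus
$$0\to\mathcal A\to\mathbb C[\varepsilon][t]\to Q\to0$$
splits over $\mathbb C[\varepsilon]$. It follows that $\mathcal A$ is flat and that its fibres are the algebras $A$ above. Each has a point with $\mu=2g$. ∎

**Corollary 3.3.** *Let $\Gamma$ be symmetric. The fibres of μ-constant deformations of negative weight of $\mathbb C[\Gamma]$ are, up to isomorphism, the adapted algebras $A$ with $\deg A=\Gamma$.*

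*Proof.* Given $A$, choose monic $a_i\in A$ of degree $n_i$. They generate $A$. Apply Proposition 3.2 to $p_i=\varepsilon^{n_i}a_i(t/\varepsilon)$, with $\deg t=\deg\varepsilon=1$.

Conversely, a fibre $A$ of a deformation of negative weight is a filtered algebra with associated graded algebra $\mathbb C[\Gamma]$. By Pinkham's construction ([10, §13]), $\operatorname{Spec}A$ is the complement of one smooth point $\infty$ in an integral projective curve of arithmetic genus $g$, and the filtration is by pole order at $\infty$.

A point with $2\delta-r+1=2g$ must then have $\delta=g$ and $r=1$. So it is the only singular point, and the normalization is $\mathbb P^1$. Choose a coordinate $t$ with its zero over that point and its pole at $\infty$. Then
$$t^{2g}\mathbb C[t]\subset A\subset\mathbb C[t],\qquad \deg A=\Gamma .$$
An element of $A$ with a term in $t^F$ would give, by truncation, an element of degree $F$. Therefore $A$ is adapted. ∎

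The next lemma says that the parameter $t$ detects quasi-homogeneity.

**Lemma 3.4.** *The singular point of an adapted algebra $A$ is quasi-homogeneous if and only if $A$ is spanned by powers of $t$.*

*Proof.* One implication is clear. For the other, let $\hat A\subset\mathbb C[[t]]$ be the completion and put $\omega=dt/t^{F+1}$. The pairing $\operatorname{Res}(pq\omega)$ is non-degenerate on $\mathbb C[[t]]/(t^{2g})$, and the image of $\hat A$ is isotropic of dimension $g$. Therefore
$$\hat A=\{p\in\mathbb C[[t]] : \operatorname{Res}(pq\omega)=0\text{ for all }q\in\hat A\}. \tag{2}$$

If the branch is quasi-homogeneous, its Euler field is a derivation of $\hat A$ of the form $D=v(t)\,t\partial_t$, with $v(0)\ne0$. For $a\in\hat A$ define $\Phi(a)$ by $L_{aD}\,\omega=\Phi(a)\omega$. Explicitly,
$$\Phi(a)=(t\partial_t-F)(av).$$
For $q\in\hat A$, integration by parts gives
$$\operatorname{Res}(q\,\Phi(a)\,\omega)=-\operatorname{Res}(aD(q)\,\omega)=0.$$
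By (2), $\Phi$ maps $\hat A$ to itself.

If $a\in\hat A$ has order $s$, then $s\neq F$. So $\Phi(a)$ has order $s$, and its leading coefficient is that of $a$ multiplied by $(s-F)v(0)$. By completeness, $\Phi\colon\hat A\to\hat A$ is bijective.

Choose $a$ with $\Phi(a)=-F$. Solving this differential equation gives $av=1+ct^F$ for some constant $c$. Thus
$$aD=t\partial_t+c\,t^{F+1}\partial_t$$
preserves $\hat A$. The second summand takes values in $t^{2g}\mathbb C[[t]]\subset\hat A$, so $t\partial_t$ preserves $\hat A$ too. Its eigenvalues on $\mathbb C[[t]]/(t^{2g})$ are distinct, and hence $A$ is spanned by powers of $t$. ∎

*Proof of Theorem A.* Suppose that $C$ is not quasi-homogeneous. Let $\mathcal O$ be its local ring, $g=\delta(C)$, and $\omega$ a generator of its dualizing module. Since $\operatorname{Res}\omega=0$, this form has a meromorphic primitive, with a pole of order $F$. Taking an $F$-th root, we obtain a parameter $t$ on the normalization with
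$$\omega=\frac{dt}{t^{F+1}}.$$
No element of $\mathcal O$ has a term in $t^F$. So $A=\mathcal O\cap\mathbb C[t]$ is adapted, and its singular point is $C$.

By Corollary 3.3, $C$ is the general fibre of a μ-constant deformation of negative weight of the Gorenstein curve $\mathbb C[\deg A]$. The deformation is non-trivial, because its special fibre is quasi-homogeneous and $C$ is not.

Conversely, take a deformation as in the statement whose general fibre is quasi-homogeneous. By Corollary 3.3 and Lemma 3.4, that fibre is isomorphic to $\mathbb C[\Gamma]$ as a filtered algebra. The Rees algebra of this filtration is the pull-back of the deformation along the corresponding $\mathbb C^*$-orbit, so this pull-back is trivial. The equivariant classifying map to the negative part of the semi-universal base ([10]) therefore vanishes on a general orbit. Hence it vanishes identically, and the deformation is trivial. ∎

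**Example 3.5.** Consider the plane branch
$$x=t^4+3t^5-9t^7,\qquad y=t^6-6t^7.$$
Since $y^2-x^3$ has order 13, its semigroup of values is $\langle4,6,13\rangle$, so $g=8$ and $F=15$. Only the monomials $x^3$ and $x^2y$ could contain $t^{15}$. Its coefficients in them are $27-27$ and $6-6$, so $t$ is a parameter as in the proof.

The adapted algebra contains $t^{12},t^{13},t^{14}$ and all $t^s$ with $s\ge16$. Modulo these, the elements
$$2x-3y,\qquad y,\qquad x^2-6xy,\qquad xy$$
have degrees $6,7,10,11$. Thus this plane branch is a μ-constant deformation of negative weight of $(t^6,t^7,t^{10},t^{11})$.

## 4. Curves of small multiplicity

We prove the three parts of Theorem B in order.

**Proposition 4.1.** *If $A$ is adapted and the least positive element $e$ of $\Gamma=\deg A$ is at most 4, then $A=\mathbb C[\Gamma]$.*

*Proof.* Take a monic $x\in A$ of degree $e$ without constant term. Its order is at least 2, since the branch is singular. If the order is 2, the branch is of type $A_{2g}$, and Lemma 3.4 applies.

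If $e=4$, symmetry shows that the least elements of $\Gamma$ in the four residue classes are $0,a,b,a+b$, with $4<a<b$ and $a+b=F+4$. In particular $F\geq7$. Suppose $x=t^4+ct^3$ with $c\ne0$. Choose $i$ with $3i\le F\le4i$. Then $x^i$ contains $t^F$, which is impossible.

So we may assume $x=t^e$, with $e=3$ or $4$. Let $T\colon\mathbb C[t^{\pm1}]\to\mathbb C[x^{\pm1}]$ be the linear map which sends $x^it^{F+e}$ to $x^i$ and kills the other powers of $t$. No element of $x^iA$, $i\geq 0$, contains $t^F$. Hence
$$T(A)\subset\mathbb C[x]. \tag{3}$$
In particular, an element of $A$ of degree less than $F+e$ has no exponent congruent to $F$ modulo $e$. Its exponents divisible by $e$ can be removed by subtracting a polynomial in $x$.

If $e=3$, then $\Gamma=\langle3,b\rangle$ and $2b=F+3$. So $A$ contains an element $y=\alpha t^b$ with $\alpha\in1+x^{-1}\mathbb C[x^{-1}]$. By (3), $T(y^2)=\alpha^2$ is a polynomial in $x$, and therefore $\alpha=1$.

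If $e=4$, then $A$ contains monic elements of degrees $a$ and $b$ of the form
$$y=\alpha t^a+\beta t^b,\qquad z=\gamma t^a+\eta t^b,$$
where $\beta,\gamma\in\mathbb C[x^{\pm1}]$ and $\alpha,\eta\in1+x^{-1}\mathbb C[x^{-1}]$. As $F$ is odd, $T(y^2)=2\alpha\beta$. This vanishes by (3), because $\deg y^2<F+4$. Hence $\beta=0$.

Next, $T(yz)=\alpha\eta\in\mathbb C[x]$ forces $\alpha=\eta=1$. Finally, $T(z^2)=2\gamma\in\mathbb C[x]$, so $t^b=z-\gamma y\in A$.

In both cases $\mathbb C[\Gamma]\subset A$, and the two algebras have the same codimension. ∎

Part (1) of Theorem B follows from this and Theorem A.

**Proposition 4.2.** *The family*
$$(x,y,z,w)=(t^5+\varepsilon t^4,\ t^7-\varepsilon t^6,\ t^8,\ t^9)$$
*is a μ-constant deformation of negative weight of a Gorenstein curve. Its multiplicity is 5 for $\varepsilon=0$ and 4 otherwise.*

*Proof.* The gaps of $\langle5,7,8,9\rangle$ are $1,2,3,4,6,11$, so this semigroup is symmetric with $F=11$. The only monomials in $x,y,z,w$ of order less than 12 are $1$, the variables, $x^2$ and $xy$. Here $x^2$ has degree 10 and $xy=t^{12}-\varepsilon^2t^{10}$. None of them contains $t^{11}$, so Proposition 3.2 applies. The multiplicity is the least order of a coordinate. ∎

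Thus the theorem of Greuel and O'Shea also fails for Gorenstein curves in ℂ⁴. The following family shows that assuming equimultiplicity does not restore Varchenko's theorem.

**Proposition 4.3.** *Let $k\ge6j\ge6$ and $u=\sum_{i=1}^j\varepsilon_it^{-5i}$, with $\deg\varepsilon_i=5i+1$. Then*
$$m=t^5,\quad x=t^{5k+1},\quad y=t^{5k+2}+u\,t^{5k+1},\quad z=t^{5k+3}-u\,t^{5k+2}-\tfrac12u^2t^{5k+1}$$
*define an equimultiple μ-constant deformation of negative weight of a Gorenstein curve. Its Kodaira–Spencer map is injective.*

*Proof.* The least elements of $\Gamma=\langle5,5k+1,5k+2,5k+3\rangle$ in the residue classes modulo 5 are
$$0,\quad 5k+1,\quad 5k+2,\quad 5k+3,\quad 10k+4.$$
So $g=5k$, and $\Gamma$ is symmetric with $F=10k-1$.

The orders of $x,y,z$ are at least $5k+1-10j\ge\frac{10k}{3}+1$. Hence these are polynomials, the multiplicity is always 5, and any product of three of them has order greater than $F$.

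For the remaining monomials we look at the exponents congruent to 4 modulo 5. There are none in $1,x,y,z,x^2,xy$. In $xz$ and in $y^2$ the only such term is $t^{10k+4}$. In $yz$ and $z^2$ these terms are, respectively,
$$(u-u)\,t^{10k+4}=0,\qquad (u^2-u^2)\,t^{10k+4}=0.$$
Multiplication by a power of $m$ cannot then produce $t^F$. So Proposition 3.2 applies.

The Kodaira–Spencer classes of the $\partial/\partial\varepsilon_i$ have different weights, so it is enough to show that each is non-zero. A first order trivialization has the form $p\mapsto p+\varepsilon_iD(p)$, where $D\colon\mathbb C[\Gamma]\to\mathbb C[t]$ is a derivation. We may take $D$ homogeneous, that is, $D=ct^{-5i}\partial_t$. For each of the four coordinates $p$ we must have
$$\left(\frac{\partial p}{\partial\varepsilon_i}-D(p)\right)\Big|_{\varepsilon=0}\in\mathbb C[\Gamma].$$
For $p=m$ this gives $ct^{4-5i}\in\mathbb C[\Gamma]$, so $c=0$. For $p=y$ it then gives $5(k-i)+1\in\Gamma$, a contradiction. ∎

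## 5. Complete intersections

The idea for Theorem C is to glue two copies of a smoothing of an Artinian algebra, and then to vary the gluing map.

*Proof of Theorem C.* Let $B=\mathbb C[x_1,\dots,x_n]/(f_1,\dots,f_n)$ be Artinian and positively graded, with $\deg f_i=d_i$. Suppose that $\theta\ne0$ is a derivation of $B$ of degree $-k<0$. We construct an ICIS curve with a non-trivial μ-constant deformation of negative weight.

The map $f\colon\mathbb C^n\to\mathbb C^n$ is finite and flat. Choose a regular value $(c_1,\dots,c_n)$ and put
$$P=\mathbb C[x,u]/(f_i-c_iu^{d_i})_{i},\qquad \deg u=1.$$
Then $P$ is finite and flat over $\mathbb C[u]$, and étale where $u\ne0$. So $P$ is reduced, and $P/uP=B$. Write $\bar p$ for the class of $p$ in $B$.

Let $X$ be the curve
$$uv=0,\qquad f_i(x)=c_i(u^{d_i}+v^{d_i}),\quad i=1,\dots,n.$$
It is flat over the node $uv=0$, so its coordinate ring is $P\times_BP$. Hence $X$ is a reduced quasi-homogeneous ICIS curve.

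The derivation $\theta$ is nilpotent. Set $\deg\varepsilon=k$ and
$$\mathcal A=\{(p,q)\in P[\varepsilon]\times P[\varepsilon] : \bar p=\exp(\varepsilon\theta)\,\bar q\}.$$
This graded algebra is finite over $\mathbb C[u,v,\varepsilon]/(uv)$. The exact sequence
$$0\to\mathcal A\to P[\varepsilon]\times P[\varepsilon]\to B[\varepsilon]\to0$$
splits over $\mathbb C[\varepsilon]$, so $\mathcal A$ is a deformation of negative weight of $X$.

Every fibre consists of two copies of $\operatorname{Spec}P$ glued along $\operatorname{Spec}B$. At the gluing point,
$$\delta=2\delta(P)+\dim_{\mathbb C}B,\qquad r=2r(P).$$
Therefore μ is constant.

Suppose that the deformation is trivial to first order. A trivialization has the form
$$(p,q)\mapsto(p,q)+\varepsilon\,\big(D_1(p,q),D_2(p,q)\big),$$
where $D_i\colon P\times_BP\to P$ is a derivation along the $i$-th projection. We may take both $D_i$ homogeneous of degree $-k$.

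Applying $D_1$ to $(u,0)(0,q)=0$ gives $uD_1(0,q)=0$. As $u$ is not a zero divisor, $D_1$ factors through a derivation of $P$. The same holds for $D_2$. The gluing condition now reads
$$\overline{D_1p}=\overline{D_2q}+\theta\bar q\qquad\text{whenever }\bar p=\bar q. \tag{4}$$

Taking $(p,q)=(u,0)$ gives $D_1u\in uP$. Since $D_1u$ has degree $1-k\le0$, it is zero. As $P[1/u]$ is étale over $\mathbb C[u^{\pm1}]$, we get $D_1=0$. In the same way $D_2=0$. Then (4) gives $\theta=0$, a contradiction. ∎

**Remark 5.1.** By Corollary 3.3 and Lemma 3.4, the Question for irreducible ICIS curves becomes the following: if $A$ is adapted and $\deg A$ is a complete intersection semigroup, is $A$ spanned by powers of $t$? Varchenko's theorem gives this for two generators, and Proposition 4.1 for multiplicity at most 4. We do not know the answer in general.
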